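\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{facts}[proposition]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\pr}{\mathrm{pr}}
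\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{The optimal bound for the depth of \'etale sheaves\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In positive characteristic, the vanishing cycles of an \'etale sheaf along a transverse test function can depend on high order terms of the function. Zhou's depth measures how many terms are needed. We show that, in every dimension and at every smooth point of the singular support, the depth is at most $\max(2,m)$, where $m$ is the multiplicity in the characteristic cycle, and that this bound is attained for every $m$. The same jet determines the vanishing cycles as a complex of Galois modules. For arbitrary isolated characteristic points we obtain a linear bound with optimal leading coefficient.
\end{abstract}

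\tableofcontents

\section{Introduction}

A constructible sheaf on a complex manifold has a microstalk at each smooth point of its singular support. It is computed as a vanishing cycle, and every transverse test function gives the same answer \cite[7.2.4]{KS}. For \'etale sheaves in characteristic $p$, Beilinson \cite{Bei} and Saito \cite{Sa3} constructed the singular support $SS$ and the characteristic cycle $CC$. The total dimension of the vanishing cycle is again independent of the transverse test function, but its dimension and its monodromy are not. To measure this dependence, Zhou \cite{Zho} introduced the following notions.

Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic $p>2$, let $\F\in D(X)$ (see Conventions), and let $x\in X$ be a closed point.

\begin{definition}[test functions and families]
Let $f$ be a function on an \'etale neighbourhood of $x$, with $f(x)=0$. A point is \emph{characteristic} for $f$ if the value of $df$ there lies in $SS\F$. We call $f$ a \emph{test function} if no point other than $x$ is characteristic. It is a \emph{transverse test function (ttfun)} at a smooth point $\nu=(x,\xi)$ of $SS\F$ if, in addition, the graph $\Gamma_{df}$ meets $SS\F$ transversally at $\nu$.

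A \emph{test family} $(T,U,V,f)$ consists of a connected smooth variety $T$, an \'etale neighbourhood $U$ of $x$, an open $V\subseteq U\times T$ containing $x_T=x\times T$, and a $T$-morphism $f:V\to\A^1_T$ whose slices $f_s$, for $s\in T$ closed, are test functions. It is a \emph{ttfam} at $\nu$ if all slices are ttfun's at $\nu$.
\end{definition}

For a test family, $\phi_f(\F)$ denotes the restriction of the vanishing cycles $\Phi_f(\F_V)$ over the base $\A^1_T$ to the oriented product $x_T\overleftarrow{\times}_{\A^1_T}(\A^1_T-T)$.

\begin{definition}[depth]
The \emph{depth} of $\F$ at $\nu$ is the least $N\ge2$ such that $\phi_f(\F)$ is a local system for every ttfam at $\nu$ whose slices are all congruent modulo $\m_x^N$. It is $\infty$ if there is no such $N$.
\end{definition}

The main theorem of \cite{Zho} says that on a surface the depth is finite at a general point of $SS\F$. The bound given there is exponential in the number of blowups needed to resolve certain curves on a Galois cover. Zhou conjectured that the depth is always finite, and that a finite jet also determines the monodromy \cite[Conjectures 4.14, 4.15]{Zho}. Earlier, Saito \cite[2.14]{Sa1} had proved a statement of the second kind for one fixed function on a surface, under additional hypotheses on the function. In this paper we find the best possible bound in terms of the characteristic cycle.

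\begin{definition}[multiplicity]
The \emph{constituents} of $\F$ are the simple subquotients $\F_\alpha$ of its perverse cohomology sheaves. For a smooth point $\nu$ of $SS\F$, let $m(\F,\nu)$ be the largest multiplicity with which the component through $\nu$ occurs in one of the cycles $CC\F_\alpha$. For a test function $f$, put $\mu(\F,f)=\max_\alpha(CC\F_\alpha\cdot\Gamma_{df})_x$.
\end{definition}

If $\F$ is perverse with field coefficients, $m(\F,\nu)$ is at most the multiplicity of $CC\F$ at $\nu$. If $f$ is a ttfun at $\nu$, then $\mu(\F,f)=m(\F,\nu)$.

\begin{theorem}[\S\ref{sec:proofs}, Example \ref{ex:sharp}]\label{main}
Let $X$ be a smooth variety of any dimension, $\F\in D(X)$, and $\nu=(x,\xi)$ any smooth point of $SS\F$. Put $N=\max(2,m(\F,\nu))$.
\begin{enumerate}
\item[(i)] The depth of $\F$ at $\nu$ is at most $N$.
\item[(ii)] For every ttfam at $\nu$ whose slices are congruent modulo $\m_x^N$, the complex $\phi_{\pr\circ f}(\F_V)$ is a local system on $x_T$, with stalk $\phi_{f_s}(\F)_x$ at a closed point $s$. Here $\pr:\A^1_T\to\A^1$ is the projection.
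\item[(iii)] If $f\equiv g \bmod \m_x^N$ are ttfun's at $\nu$, then $\phi_f(\F)_x\cong\phi_g(\F)_x$ in $D^b_c(\Lambda[G_\eta])$.
\item[(iv)] The bound is optimal. If $\Lambda$ is a field containing the $p$-th roots of unity, then for all $n\ge2$ and $m\ge3$ there are a perverse sheaf $\F$ on $\A^n$ and a point $\nu$ at which the depth and $m(\F,\nu)$ are both equal to $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Both of Zhou's conjectures follow. The bound is constant along each component of $SS\F$, and it also holds for all smooth pullbacks of $\F$. In particular, if all $m(\F,\nu)\le 2$, then $\F$ is $\mu c^s$ in the sense of \cite{Zho}, and its microstalks are well defined together with their monodromy.

(ii) For the Artin--Schreier sheaf of $y/x^p$ on the plane, the general bound of \cite{Zho} is $2^{p(p-1)-1}p+(2p+1)^{p(p-1)}p$. Ours is $p$, which is the true value.
\end{remark}

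The method also applies without transversality.

\begin{theorem}[\S\ref{sec:proofs}, Example \ref{ex:iso}]\label{isolated}
Let $f$ be any test function for $\F\in D(X)$ at $x$, let $\mu=\mu(\F,f)$, and let $N\ge\frac{p}{p-1}(\mu+1)$ be an integer. Then every $g\equiv f\bmod\m_x^N$ is a test function near $x$, and $\phi_f(\F)_x\cong\phi_g(\F)_x$ in $D^b_c(\Lambda[G_\eta])$.
\end{theorem}

For $1\le\mu\le p-2$ the condition is $N\ge\mu+2$. This is optimal, and agrees with Tougeron's determinacy bound for isolated singularities in characteristic $0$ \cite{Tou}; see \cite{BGM} for functions in characteristic $p$. For infinitely many $\mu$ our bound cannot be lowered by more than $2$. We do not determine the exact optimum for non-transverse functions in general.

We now outline the proof of Theorem \ref{main}. Add a variable linear form $a\cdot y$ to $f$ and take the local Fourier transform of the vanishing cycles. This gives a lisse sheaf $\V$ of rank $m$ on a polydisc, with coordinate $a$, over $k((\pi))$. A blowup argument shows that if $\V$ is constant on the open polydisc of radius $|\pi|^{1-1/N}$, then perturbations of order $N$ have no effect (\S\ref{sec:local}). It is not hard to see that $\V$ is constant on some polydisc of radius slightly larger than $|\pi|$. To improve this, we show that the logarithm of the radius of constancy is a concave function of the Gauss point, and that in the relevant range its tangent lines have denominators at most $m$ (\S\ref{sec:int}). The Hasse--Arf theorem does not give this directly, because it also sees the ramification in the direction of $\pi$. A Frobenius pullback suppresses that direction at the cost of a factor $p$. We recover the factor by showing that the components of the characteristic cycle which then appear have multiplicity or degree divisible by $p$.

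Several tools come from earlier work. Families of local Fourier transforms were used by Takeuchi \cite{Tak}, building on Laumon \cite{Lau2} and Saito \cite{Sa3}. Comparing a sheaf with its small translates is the method of Abbes and Saito \cite{AS2,AS3}. Combining convexity with integrality follows Kedlaya's study of Swan conductors \cite{Ked}; see also Ramero \cite{Ram} and Bah \cite{Bah}. Radicial covers are used to control characteristic forms in \cite{Hu}.

\subsection*{Conventions}

The coefficient ring $\Lambda$ is a finite quotient of $\Z_\ell$ or a finite field of characteristic $\ell\ne p$, and $D(X)=D^b_c(X,\Lambda)$. Functors are derived. A local system is a complex with locally constant constructible cohomology, and a lisse sheaf is a local system in degree $0$. We abbreviate universally locally acyclic to ULA. We write $Y_{(y)}$ for a strict localisation, $k\{\dots\}$ for the strict henselisation of a polynomial ring at the origin, and $G_\eta$ for the Galois group of the generic point of $\A^1_{(0)}$.

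Except in Facts \ref{f:local} and \S\S\ref{sec:local}--\ref{sec:proofs}, we assume from now on that $\Lambda$ is a field with a fixed nontrivial character $\mathbb{F}_p\to\Lambda^\times$. Then $\LL(g)$ is the Artin--Schreier sheaf of $g$, and $\LL(g/\pi)$ is extended by zero along $\pi=0$.

We use the following freely. The set $SS\F$ has pure dimension $\dim X$ and is the union of the $SS\F_\alpha$ \cite[1.3, 1.4]{Bei}. Since $p>2$, ttfun's exist at each of its smooth points \cite[4.12]{Bei}. If $\F$ is perverse with field coefficients, $CC\F$ is an effective integral cycle with support $SS\F$. For a test function $f$, the complex $\phi_f(\F)_x$ is then concentrated in degree $-1$, where it has total dimension $(CC\F\cdot\Gamma_{df})_x$ \cite[5.9, 5.14, 5.18]{Sa3}.

\section{Preliminary discussion on sheaf theory}

This section collects what we need about nearby cycles over general bases, and constructs the sheaf $\V$.

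\subsection{Local direct images}

Let $h:Y\to B$ be a morphism of varieties, $K\in D(Y)$, and $y$ a geometric point of $Y$. The \emph{local direct image} $h_{y*}K$ is the direct image of $K$ under $Y_{(y)}\to B_{(h(y))}$. Its stalk at a geometric point $\sigma$ is written $\Psi_{y\leftarrow\sigma}$, and $\Phi_{y\leftarrow\sigma}$ is the cone of $K_y\to\Psi_{y\leftarrow\sigma}$.

\begin{facts}\label{f:local}
(a) \cite[2.8]{Sa3}. Suppose $h$ is ULA for $K$ outside a closed subset $Z$ which is quasi-finite over $B$. Then $\Psi_hK$ and $\Phi_hK$ are constructible and commute with every base change. For a specialisation $\sigma\leftarrow\sigma'$ there is a distinguished triangle
\begin{equation}\label{triangle}
\Psi_{y\leftarrow\sigma}\to\Psi_{y\leftarrow\sigma'}\to\bigoplus_z\Phi_{z\leftarrow\sigma'}\to,
\end{equation}
where $z$ runs over the points of $Z_{(y)}$ above $\sigma$. In particular, $h_{y*}K$ is a local system outside the image of $Z_{(y)}$.

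(b) \cite[1.7]{Ill}. If $B$ is a smooth curve, constructibility and base change hold for every $K$.

(c) \cite[2.16]{Del}, \cite[1.5]{Bei}. Every $K$ is ULA over $k$. If $Y$ and $B$ are smooth and $h$ is $SSK$-transversal, then $h$ is ULA for $K$.

(d) \cite[Appendice, 2.7, 2.10]{Del}. Let $\Lambda$ be a field and let $Y'\to Y$ be ULA for $K'$. If $h$ is ULA for $K$, then $Y'\to B$ is ULA for $K'\otimes K$. If instead $Y$ is of finite type over a trait, the nearby cycles of $K'\otimes K$ are the tensor product of $K'$ with the pullback of those of $K$.
\end{facts}

\subsection{Local Fourier transforms in families}

Let $\tau,\pi$ be the coordinates on $\A^1\times\A^1$, and let $\Psi_\pi$ denote nearby cycles at $\pi=0$. For a constructible complex $K$ on the strict localisation of the $\tau$-line at $0$, put $\FT(K)=\Psi_\pi(K\otimes\LL(\tau/\pi))_{(0,0)}$.

\begin{facts}\label{f:fourier}
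(a) \cite[1.3.1.2]{Lau2}. The sheaf $\LL(\tau/\pi)$ is ULA over the $\pi$-line. Thus $\FT$ kills constant complexes.

(b) \cite[2.4.2, 2.4.3]{Lau2}; see \cite{Tak} for finite coefficients. If $K$ is the extension by zero of a representation $M$ of $G_\eta$, then $\FT(K)$ is concentrated in degree $1$, and its dimension is the total dimension of $M$.
\end{facts}

By (b), a morphism which is an isomorphism on closed stalks and after applying $\FT$ is an isomorphism. Facts \ref{f:local}(b) and the projection formula give, for $h:Y\to\A^1$ with $h(y)=0$, an isomorphism
\begin{equation}\label{fourier}
\Psi_\pi(K\otimes\LL(h/\pi))_{(y,0)}\cong\FT(h_{y*}K),
\end{equation}
compatible with restriction to closed subschemes of $Y$.

\begin{lemma}\label{l:V}
Let $\F$ be perverse, $B$ a smooth variety, and $o\in B$ a closed point. Let $f$ be a function near $(x,o)$ on $U\times B$ whose slice $f_o$ is a test function. Let $Z$ be the set of characteristic points of the slices, and put $\G=\F\otimes\LL(f/\pi)$ on $U\times B\times\A^1$.

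Near $(x,o,0)$, the projection to $B\times\A^1$ is ULA for $\G$ outside $Z\times\{0\}$, which is quasi-finite over $B\times\A^1$. On the locus $\pi\neq0$, the local direct image $\V$ of $\G$ at $(x,o,0)$ is a lisse sheaf of rank $(CC\F\cdot\Gamma_{df_o})_x$.
\end{lemma}

\begin{proof}
The point $(x,o)$ is at most an isolated point of its fibre in $Z$, which gives quasi-finiteness. Where $\pi\ne0$, the sheaf $\LL(f/\pi)$ is lisse and we apply Facts \ref{f:local}(c). Outside $Z$, the map $U\times B\to\A^1\times B$ defined by $f$ is transversal to the singular support of the pullback of $\F$, so it is ULA. Facts \ref{f:local}(d) and \ref{f:fourier}(a) then give the first assertion.

By Facts \ref{f:local}(a), $\V$ is a local system on the connected locus $\pi\ne0$, and its stalk can be computed over $o$. By \eqref{fourier} and Facts \ref{f:fourier}(a), this stalk is $\FT$ of the extension by zero of $\phi_{f_o}(\F)_x$. Now use Facts \ref{f:fourier}(b).
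\end{proof}

\section{Preliminary discussion on rigid geometry}

In this section $R=k\{\pi,a_1,\dots,a_n\}$, $R^\circ=R[1/\pi]$, and $\W$ is a lisse sheaf on $\Spec R^\circ$. We study the polydiscs on which $\W$ is constant.

\subsection{The level of constancy}

A \emph{point} is a $k$-homomorphism $P:R\to\OO_\Omega$, where $(\Omega,v)$ is a complete algebraically closed real-valued field and $v(P\pi)=1$. We often omit $P$ from the notation. A closed polydisc centred at $P$ is defined by
\[
v(\pi'-\pi)\ge r_0,\qquad v(a_i'-a_i)\ge r_i,
\]
with rational \emph{levels} $r_0>1$ and $r_i>0$. A coordinate may also be held fixed. Note that a higher level means a smaller disc. Taylor expansion maps $R^\circ$ to the affinoid algebra of the polydisc, so it makes sense to ask whether $\W$ is constant on it. We use two kinds of polydiscs.
\begin{itemize}
\item For an integer $e\ge1$, $\Delta(P,e)$ is given by $\pi'=\pi/(1+\pi^eu)$ and $a'=a+\pi^eb$, with $(u,b)$ in the closed unit polydisc.
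\item For $J\subseteq\{1,\dots,n\}$, $D_J(P,r)$ is the polydisc on which the $a_i$ with $i\in J$ have level $r$, and all other coordinates, including $\pi$, are fixed.
\end{itemize}
Let $r_{\W,J}(P)$ be the infimum of the $r>0$ such that $\W$ is constant on $D_J(P,r)$. We drop $J$ when it is the whole set.

For $0\le t<\infty$ and $g=\sum g_{i\gamma}\pi^ia^\gamma\in R^\circ$, put $v_t(g)=\min\{i+t|\gamma|:g_{i\gamma}\ne0\}$. Put $v_\infty(g)=\ord_\pi g(\pi,0)$. We write $P_t$ for any point inducing $v_t$. The function $t\mapsto v_t(g)$ is nondecreasing on $[0,\infty]$ and concave on $(0,\infty)$.

Finally, fix $N\ge 2$ and let $S=\Spec k\{\varpi\}$, with $\varpi^N=\pi$. For a smooth variety $B$ with a marked closed point, let $\MM(B)$ be the geometric generic fibre over $S$ of the strict localisation of $B\times S$ at that point. It is connected and acyclic.

\begin{lemma}\label{l:level}
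(i) There are $g_\kappa\in R^\circ$ and integers $n_\kappa\ge1$, independent of $P$, with
\[
r_{\W,J}(P)=\sup_\kappa\ \bigl(-v(Pg_\kappa)/n_\kappa\bigr).
\]
In particular, $r_{\W,J}(P_t)$ depends only on $t$. It is nonincreasing on $[0,\infty]$ and convex on $(0,\infty)$.

(ii) If $\W$ is constant on $D_J(P,r)$, then $r_{\W,J}(P)<r$.

(iii) If $r_\W(P_\infty)\le1-1/N$, then the pullback of $\W$ to $\MM(\A^n)$ by $a=\varpi^{N-1}b$ is constant.
\end{lemma}

\begin{proof}
Let $R'$ be the integral closure of $R$ in the smallest Galois cover trivialising $\W$. The Hasse derivatives $\partial^{[\gamma]}$ in the variables indexed by $J$ extend uniquely to $R'[1/\pi]$. The formal section of the cover through a point $P'$ above $P$ is
\begin{equation}\label{taylor}
z\longmapsto\sum_\gamma P'(\partial^{[\gamma]}z)\,(a'-a)^\gamma .
\end{equation}

(i) The sheaf $\W$ is constant on $D_J(P,r)$ if and only if all these series converge there. In that case they are bounded by $1$ for $z\in R'$, by integrality. So
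\[
v(P'\partial^{[\gamma]}z)+r|\gamma|\ge0\qquad\text{for all $P'$, $\gamma$ and $z\in R'$.}
\]
Conversely, these inequalities give convergence at every level greater than $r$. If $e_i\in R^\circ$ are the coefficients of the characteristic polynomial of $\partial^{[\gamma]}z$, the Newton polygon gives
\[
\min_{P'}v(P'\partial^{[\gamma]}z)=\min_i v(Pe_i)/i .
\]
Take for $(g_\kappa,n_\kappa)$ all the pairs $(e_i,i|\gamma|)$ with $\gamma\neq0$, together with $(1,1)$.

(ii) Take the idempotent of a sheet of the cover over $D_J(P,r)$. Approximate it by a function $z$ on the cover over a larger polydisc, so that $|z^2-z|<1$ over $D_J(P,r)$. The supremum norm varies continuously with the level, as one sees from the characteristic polynomial. So the inequality persists over a slightly larger polydisc, and Newton's method extends the idempotent to it.

(iii) Choose a finite extension $\OO'$ of the discrete valuation ring $k\{\varpi\}$ over which all points above $P_\infty$ are defined. Let $A$ be the strict henselisation of $\OO'[b]$ at the origin. By the inequalities in (i), substituting $a'=\varpi^{N-1}b$ in \eqref{taylor} gives $R$-homomorphisms $R'\to\widehat A$. Their images are integral over $A$. They lie in $A$, because an excellent henselian normal local ring is algebraically closed in its completion. Hence the cover splits over $A[1/\pi]$.
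\end{proof}

\begin{lemma}\label{l:product}
Let $\Delta',\Delta''$ be closed polydiscs over $\Omega$. Suppose that a finite \'etale cover of $\Delta'\times\Delta''$ splits over $\Delta'\times\{0\}$, and over $\{Q\}\times\Delta''$ for every $Q\in\Delta'(\Omega)$. Then it splits over $\Delta'\times\Delta'''$ for every strictly smaller concentric polydisc $\Delta'''\subset\Delta''$.
\end{lemma}

\begin{proof}
A section over $\Delta'\times\{0\}$ extends to a formal section, given by power series with coefficients in $\OO(\Delta')$. For a function on the cover bounded by $1$, the series converges on each $\{Q\}\times\Delta''$ and is bounded by $1$ there. Cauchy's inequalities bound its coefficients uniformly in $Q$. So it converges on $\Delta'\times\Delta'''$.
\end{proof}

\subsection{Slopes and characteristic forms}

We recall the non-logarithmic ramification theory of Abbes and Saito. Let $Y$ be smooth with \'etale coordinates $(\varpi,b_1,\dots,b_n)$, let $D$ be a component of $\{\varpi=0\}$, and let $\W$ be lisse on $\{\varpi\ne0\}$. Let $\Omega$ be the completed algebraic closure of the local field at the generic point of $D$, with $v(\varpi)=1$. Let $\Delta_r$ be the polydisc centred at the tautological $\Omega$-point of $Y$ on which all $n+1$ coordinates have level $r$. On an \'etale neighbourhood of the generic point of $D$ there is a slope decomposition $\W=\bigoplus_{r\ge1}\W^{(r)}$, with rational slopes $r$.

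\begin{facts}\label{f:AS}
Let $r>1$ be rational.

(a) \cite{AS1}, \cite[2.15]{AS2}, \cite[\S\S2--3]{Sa2}. The sheaf $\W$ is constant on $\Delta_r$ if and only if all its slopes are less than $r$. On $\Delta_r$, the sheaf $\W^{(r)}$ is a direct sum of sheaves $\LL(l)$, where the $l$ are linear forms of norm $1$ in the normalised coordinates. Their reductions are the characteristic forms of $\W^{(r)}$.

(b) \cite[3.5]{Sa2}, \cite[7.14]{Sa3}. Over a dense open subset of $D$, the characteristic cycle of the perverse sheaf $j_!\W^{(r)}[\dim Y]$ is a multiple of the zero section plus $\sum m_iC_i$. The $C_i$ are the irreducible cones swept out by the lines spanned by the characteristic forms. If $d_i$ is the degree of the projectivisation $\mathbb{P}(C_i)$ over $D$, then $\sum m_id_i=r\cdot\operatorname{rank}\W^{(r)}$.
\end{facts}

\section{The jet stability of vanishing cycles}

In \S\S\ref{sec:lin}--\ref{sec:est} we study linear perturbations of a test function. In \S\S\ref{sec:local}--\ref{sec:proofs} we pass to perturbations of high order and prove the theorems.

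\subsection{Linear perturbations}\label{sec:lin}

Let $\F$ be perverse and $f$ a test function on $U$. Choose \'etale coordinates $y=(y_1,\dots,y_n)$ on $U$ vanishing only at $x$. Apply Lemma \ref{l:V} to the family
\[
f_a=f+a\cdot y,\qquad a\in\A^n .
\]
We obtain $\G$, $Z$, and a lisse sheaf $\V$ on $\Spec R^\circ$ of rank $\mu=(CC\F\cdot\Gamma_{df})_x$. The map sending a point of $Z$ to the value of $df_a$ identifies $Z$ with $SS\F|_U$.

Suppose $f$ is a ttfun at $\nu$. Then $\mu$ is the multiplicity $m$ of $CC\F$ at $\nu$, and $Z\to\A^n$ is \'etale at $(x,0)$. So there is a unique characteristic point $x(a)$, defined over $k\{a\}$. Put $\bar y=y(x(a))$ and $c=f_a(x(a))$. Both vanish at $a=0$, and
\begin{equation}\label{theta}
dc=\theta+\bar y\cdot da,
\end{equation}
where $\theta$ is the restriction to $SS\F$ of the tautological $1$-form on $T^*X$.

\begin{lemma}[translation]\label{l:trans}
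(i) For $t>0$, the sheaf $\V$ is constant on $\Delta(P_t,1)$.

(ii) If $f$ is a ttfun, then $\V\cong\LL(cu+\bar y\cdot b)^{\oplus m}$ on $\Delta(P_0,1)$.
\end{lemma}

\begin{proof}
In case (i), let $I\subset R$ be the maximal ideal, and set $c=0$ and $\bar y=0$. In case (ii), let $I=(\pi)$. In both cases the part of $Z_{(x,0)}\times\{0\}$ above $\Spec R/I$ is the image of a section, given by $x$ or by $x(a)$. (In case (i) we may enlarge $Z$ to contain $(x,0)$.)

Let $H$ be the spectrum of the henselisation of $R[u,b]$ along $I$. Let $i:H_0\to H$ be the closed subscheme defined by $I$, and $j:H^\circ\to H$ the locus $\pi\ne0$. Let $\rho_0:H\to\Spec R$ be the structure map. Let $\rho_1$ be the unique map which agrees with $\rho_0$ on $H_0$ and sends $(\pi,a)$ to $(\pi/(1+\pi u),a+\pi b)$. Write $\G_0,\G_1$ for the corresponding pullbacks of $\G$ to $U\times H$, and $\zeta:H_0\to U\times H$ for the map given by the above section.

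For $\E$ lisse on $H^\circ$ and $\kappa=0,1$, the adjunction map from the pullback of $\V$ to $\G$ induces
\begin{equation}\label{adj}
i^*j_*(\E\otimes\rho_\kappa^*\V)\longrightarrow\zeta^*j_*(\E\otimes\G_\kappa).
\end{equation}
We claim that this is an isomorphism. Let $\sigma$ be a geometric point of $\Spec R/I$, and $z$ the point of the section above it. As $\G$ vanishes along $\pi=0$, base change shows that the first term of \eqref{triangle} is zero, and its third term is $\Psi_{z\leftarrow\sigma'}$. So the restriction of $\V$ to the strict localisation at $\sigma$ is the local direct image of $\G$ at $z$. By base change again, $\rho_\kappa^*\V$ gives the local direct image of $\G_\kappa$ at every point of $\zeta(H_0)$. The claim follows on stalks from the projection formula.

Substituting in $f_a/\pi$, we find
\[
\G_1=\G_0\otimes\LL\bigl(uf_a+(1+\pi u)\,b\cdot y\bigr).
\]
The last factor is lisse on all of $U\times H$. Its pullback by $\zeta$ is $i^*L$, where $L=\LL(cu+\bar y\cdot b)$. Hence \eqref{adj} gives
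\[
i^*j_*(\E\otimes\rho_1^*\V)\cong i^*j_*(\E\otimes\rho_0^*\V\otimes L),
\]
functorially in $\E$. Since $(H,H_0)$ is a henselian pair, taking $H^0$ gives
\[
\Hom(\E^\vee,\rho_1^*\V)\cong\Hom(\E^\vee,\rho_0^*\V\otimes L).
\]
By Yoneda's lemma, $\rho_1^*\V\cong\rho_0^*\V\otimes L$ on $H^\circ$.

For the points $P$ in the statement, $\OO_\Omega\langle u,b\rangle$ is $I$-adically complete, so its spectrum maps to $H$. There $\rho_0$ factors through $P$, and $\rho_1$ is the Taylor map defining $\Delta(P,1)$. The lemma follows.
\end{proof}

We will apply the next lemma both to $\F$ and to auxiliary sheaves.

\begin{lemma}[divisibility]\label{l:div}
Let $\F$ be perverse, and let $C$ be a component of $SS\F$ on whose smooth locus $\theta$ does not vanish identically. Then the multiplicity $m$ of $C$ in $CC\F$ is divisible by $p$.
\end{lemma}

\begin{proof}
We first examine a nontrivial character $\LL(g)$ of order $p$ on $\Spec R^\circ$. Choose $g$ with least pole order $e$ along $\pi=0$. Then $e\ge1$, since $R$ is strictly henselian. Write $g\equiv\gamma/\pi^e \bmod \pi^{1-e}R$, with $0\ne\gamma\in k\{a\}$. By minimality, $p\nmid e$ or $d\gamma\ne0$. On $\Delta(P_0,e)$, Taylor expansion gives
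\begin{equation}\label{rankone}
\LL(g)\cong\LL\Bigl(e\gamma u+\sum_i(\partial_i\gamma)\,b_i\Bigr),
\end{equation}
which is not constant. Therefore $\LL(g)$ is never constant on $\Delta(P_0,1)$, and it can be constant on $\Delta(P_0,2)$ only if $e=1$.

Now take a ttfun at a point of $C$ which is smooth on $SS\F$, and let $\chi$ be the $p$-primary part of the character $\det\V$. By Lemma \ref{l:trans}(ii),
\[
\chi\cong\LL\bigl(m(cu+\bar y\cdot b)\bigr)\quad\text{on }\Delta(P_0,1).
\]
So $\chi^p$ is constant on $\Delta(P_0,1)$. It is then trivial, for otherwise one of its powers would have order $p$. Also $\chi$ is constant on $\Delta(P_0,2)$. Hence $\chi=\LL(\gamma/\pi)$ for some $\gamma\in k\{a\}$, possibly zero. Comparing with \eqref{rankone} gives $\gamma=mc$ and $d\gamma=m\,\bar y\cdot da$. By \eqref{theta}, $m\theta=0$.
\end{proof}

\subsection{Integrality}\label{sec:int}

For a lisse sheaf $\W$ on $\Spec R^\circ$, put
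\[
w_\W(t)=1-r_\W(P_t),\qquad t\in[0,\infty].
\]
By Lemma \ref{l:level}(i), this function is nondecreasing, and it is concave on $(0,\infty)$. So it is differentiable outside a countable set.

\begin{proposition}\label{p:int}
Let $\W$ have rank $\mu\ge1$ and be constant on $\Delta(P_t,1)$ for all $0<t<\infty$. Suppose that $w=w_\W$ is differentiable at $t_0>0$, and that
\[
t_0+w(t_0)<1-\tfrac1p .
\]
Write the tangent line at $t_0$ as $\alpha+\beta t$. Then $\alpha$ and $\beta$ are nonnegative rational numbers with denominators at most $\mu$.
\end{proposition}

\begin{proof}
Let $Q_\mu$ be the set of rational numbers with denominator at most $\mu$.

\medskip
\noindent\emph{Claim.} Let $d,q$ be positive integers, and put $t=q/d$ and $h=pd\,(1-t-w(t))$. If $h>d+1$, then $d\,w(t)\in Q_\mu$.

\medskip
Spread $\W$ out to an \'etale neighbourhood of the origin of $\A^{n+1}$, and pull back by
\[
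\pi=\varpi^{pd},\qquad a=\varpi^{pq}\,b .
\]
We get a smooth variety $Y$ with \'etale coordinates $(\varpi,b)$, and a component $D$ of $\{\varpi=0\}$ above the marked point. The tautological point of Facts \ref{f:AS} gives a point $P_t$ of $R$. In the rest of the proof of the claim, levels are normalised by $v(\varpi)=1$, so $v(\pi)=pd$.

Consider first the disc on which $b$ is fixed and $\varpi$ has level $d+1$. There $\varpi'=\varpi(1+\epsilon)$ with $v(\epsilon)\ge d$. So
\[
\pi'=\pi(1+\epsilon^p)^d,\qquad a'=a(1+\epsilon^p)^q,\qquad v(\epsilon^p)\ge v(\pi).
\]
Thus this disc maps into $\Delta(P_t,1)$, and $\W$ is constant on it.

Every $\Omega$-point of this disc again induces $v_t$ on $R$. Consider the polydiscs centred at such a point on which $\varpi$ is fixed and $b$ has level $r$. By the definition of $w$, the sheaf $\W$ is constant on them for $r>h$, and is not constant for $r<h$. As $h>d+1$, Lemma \ref{l:product} shows that $\W$ is constant on $\Delta_r$ for $r>h$. It is not constant on $\Delta_r$ for $r<h$. By Facts \ref{f:AS}(a), the largest slope of $\W$ along $D$ is $h$.

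Moreover, $\W^{(h)}$ is constant on the disc of level $h$ in the direction of $\varpi$. So its characteristic forms, which are nonzero, have no $d\varpi$-component. In particular they are not conormal to $D$.

Apply Facts \ref{f:AS}(b) to $\W^{(h)}$. If $\mathbb{P}(C_i)\to D$ is inseparable, then $p\mid d_i$. If it is separable, then $C_i\to D$ is generically smooth. Since the covectors in $C_i$ are generically nonzero on the tangent spaces of $D$, the form $\theta$ is nonzero on $C_i$. Then $p\mid m_i$ by Lemma \ref{l:div}. Hence
\[
h\cdot\operatorname{rank}\W^{(h)}=\sum m_id_i\in p\Z .
\]
Dividing by $p$ gives $\operatorname{rank}\W^{(h)}\cdot d\,w(t)\in\Z$, which proves the claim.

\medskip
Now let $d\to\infty$ with $q-dt_0$ bounded. The hypothesis on $t_0$ gives $h>d+1$ for large $d$, and differentiability gives $d\,w(q/d)=d\alpha+q\beta+o(1)$. So the distance from $d\alpha+q\beta$ to $Q_\mu\subseteq\frac1{\mu!}\Z$ tends to $0$. Comparing $(d,q)$ with $(d+1,q)$ and with $(d,q+1)$, we get $\alpha,\beta\in\frac1{\mu!}\Z$. It follows that $d\alpha+q\beta\in Q_\mu$ for large $d$. Taking $(d,q)\equiv(1,0)$ and $(d,q)\equiv(0,1)$ modulo $\mu!$ gives $\alpha,\beta\in Q_\mu$.

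Finally, $\beta\ge0$ because $w$ is nondecreasing, and $\alpha\ge0$ because $\alpha+\beta t\ge w(t)\ge0$ for all $t>0$.
\end{proof}

\subsection{The main estimate}\label{sec:est}

We return to the sheaf $\V$ of \S\ref{sec:lin}, and write $w=w_\V$. By Lemmas \ref{l:trans}(i) and \ref{l:level}(ii), Proposition \ref{p:int} applies to $\V$ when $\V\neq0$, and $w(t)>0$ for $t>0$.

\begin{proposition}\label{p:est}
(i) If $f$ is a ttfun, then $w(\infty)\ge1/\max(2,m)$.

(ii) For every test function, $w(\infty)\ge\dfrac{p-1}{p(\mu+1)}$.
\end{proposition}

\begin{proof}
We may assume $\V\ne0$.

\medskip
(i) \emph{The case $m\ge3$.} We first show that $w(t)\ge t$ for small $t$. On $\Spec k\{\pi,a,e\}[1/\pi]$, with $e=(e_1,\dots,e_n)$, let $\V^\sharp$ be the pullback of $\V$ by $a\mapsto a+e$, tensored with $\LL(-e\cdot\bar y/\pi)$. Extend $P_t$ to a point $P_t^\sharp$ by $e\mapsto0$, and let $J$ index the variables $e$. Then $D_J(P_t^\sharp,r)=D(P_t,r)$, and on it $\V^\sharp$ is $\V\otimes\LL(-e\cdot\bar y/\pi)$.

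By Lemma \ref{l:trans}(ii), $\V^\sharp$ is constant on $D_J(P_0^\sharp,1)$. So $r_{\V^\sharp,J}(P_0^\sharp)=1-\epsilon$ with $\epsilon>0$, by Lemma \ref{l:level}(ii). The formula of Lemma \ref{l:level}(i) then gives $r_{\V^\sharp,J}(P_t^\sharp)\le1-\epsilon$ for all $t$. As $v_t(\bar y_i)\ge t$, the sheaf $\LL(e\cdot\bar y/\pi)$ is constant at levels greater than $1-t$. Hence $w(t)\ge\min(t,\epsilon)$.

Suppose that $w(\infty)<1/m$. Choose a point of differentiability $t_0$ with $w(\infty)<t_0<1/m$. Then
\[
t_0+w(t_0)<\tfrac2m\le\tfrac23\le1-\tfrac1p,
\]
so Proposition \ref{p:int} applies. Since $\alpha\le w(t_0)<1/m$, we must have $\alpha=0$. By concavity $w(t)\le\beta t$ for all $t>0$, and small values of $t$ give $\beta\ge1$. So $w(t_0)\ge t_0>w(\infty)$, a contradiction.

\medskip
\emph{The case $m\le2$.} Here $p\nmid m$, so $\theta=0$ by Lemma \ref{l:div}. By \eqref{theta}, $dc=\bar y\cdot da$, and so $c\in(a)^2$. Put $\V'=\V\otimes\LL(-c/\pi)$. On $\Delta(P_t,1)$ we have $\LL(c/\pi)\cong\LL(cu+\bar y\cdot b)$, which is constant for $t>0$. By Lemma \ref{l:trans}, $\V'$ is therefore constant on $\Delta(P_t,1)$ for all $t\ge0$. In particular $w_{\V'}(0)>0$.

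Suppose that $w_{\V'}(\infty)<1/2$. Apply Proposition \ref{p:int} to $\V'$ at a point of differentiability $t_0<1/6$. We have $\alpha\ge w_{\V'}(0)>0$, so $\alpha\ge1/2$. But $\alpha\le w_{\V'}(t_0)<1/2$, a contradiction. So $\V'$ is constant on $D(P_\infty,r)$ for $r>1/2$. The same holds for $\LL(c/\pi)$, since $c\in(a)^2$, and hence for $\V$.

\medskip
(ii) Put $\delta=(p-1)/(p(\mu+1))$ and suppose that $w(\infty)<\delta$. Choose a point of differentiability $t_0$ with $\mu\,w(\infty)<t_0<\mu\delta$. Then $t_0+w(t_0)<(\mu+1)\delta=1-1/p$. As $\alpha\le w(t_0)<1/\mu$, Proposition \ref{p:int} gives $\alpha=0$. As $w(t_0)>0$, it gives $\beta\ge1/\mu$. So $w(t_0)\ge t_0/\mu>w(\infty)$, a contradiction.
\end{proof}

\subsection{Perturbations of high order}\label{sec:local}

Now $\Lambda$ and $\F\in D(X)$ are arbitrary. Each constituent $\F_\alpha$ is a perverse sheaf over the residue field of $\Lambda$. After adjoining the $p$-th roots of unity, which does not change $CC\F_\alpha$, the previous subsections apply to it.

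\begin{proposition}\label{p:local}
Let $(T,U,V,f)$ be a test family for $\F$ whose slices are congruent modulo $\m_x^N$, with $N\ge2$. Let $o\in T$ be a closed point. Suppose that, for every constituent of $\F$, the function $w$ attached to $f_o$ satisfies $w(\infty)\ge1/N$. Put
\[
K=f_{(x,o)*}\F_V,\qquad K'=\pr_*K=(\pr\circ f)_{(x,o)*}\F_V .
\]
Then the adjunction map $\pr^*K'\to K$ on $(\A^1\times T)_{(0,o)}$ is an isomorphism. In particular $K'\cong (f_o)_{x*}\F$.
\end{proposition}

\begin{proof}
The conclusion is stable under shifts and extensions in $\F$, and can be checked after extending the coefficient field. So we may assume that $\F$ is perverse and that $\Lambda$ is a field containing the $p$-th roots of unity. Apply Lemma \ref{l:V} to the family $f_s+a\cdot y$ over $T\times\A^n$. We get a lisse sheaf $\V_T$, whose restriction to $s=o$ is the sheaf $\V$ attached to $f_o$. Pull these back by $\pi=\varpi^N$ and $a=\varpi^{N-1}b$.

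\medskip
\noindent\emph{Step 1. The restriction map $R\Gamma(\MM(T\times\A^n),\V_T)\to R\Gamma(\MM(\A^n),\V)$ is an isomorphism.}

By base change, the source is the stalk at $(x,o,0)$ of the nearby cycles over $S$ of
\[
\G_T=\F\otimes\LL(f_s/\varpi^N)\otimes\LL(b\cdot y/\varpi).
\]
The target is the corresponding stalk for the restriction $\G_o$ of $\G_T$ to $s=o$. Let $\widetilde U$ be the blowup of $U\times S$ along $(\varpi,y_1,\dots,y_n)$, with exceptional divisor $E$. This does not change the generic fibre. By proper base change, it suffices to show that the restriction map between the nearby cycles of $\G_T$ and of $\G_o$ is an isomorphism at every point of $E\times\{o\}\times\{0\}$.

On the chart $y=\varpi z$, the function $(f_s-f_o)/\varpi^N$ is regular, because $f_s-f_o\in(y)^N$. So $\G_T$ is the pullback of $\G_o$ along the smooth projection forgetting $s$, tensored with a sheaf that is lisse across the special fibre and trivial along $s=o$. The assertion follows from smooth base change.

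Any other point of $E$ lies, after renumbering, in the chart $\varpi=y_1z_0$, $y_i=y_1z_i$ $(i\ge2)$, and has $z_0=0$. There
\[
b\cdot y/\varpi=b'/z_0,\qquad b'=b_1+\sum_{i\ge2}b_iz_i,
\]
and $(b',b_2,\dots,b_n)$ are relative coordinates over $\widetilde U\times T$. By Facts \ref{f:fourier}(a), $\LL(b'/z_0)$ is ULA over $\widetilde U\times T$, and it vanishes along $z_0=0$. The other two factors of $\G_T$ come from $\widetilde U\times T$. By Facts \ref{f:local}(d), the nearby cycles of $\G_T$ vanish at our point. The same applies to $\G_o$.

\medskip
\noindent\emph{Step 2. The restriction map $K'\to(f_o)_{x*}\F$ is an isomorphism.}

By Lemma \ref{l:level}(iii), $\V$ is constant on $\MM(\A^n)$. By Step 1, the dimension of $H^0(\MM(T\times\A^n),\V_T)$ is then the rank of $\V_T$. So $\V_T$ is constant on $\MM(T\times\A^n)$, and hence on its subscheme $\MM(T)$ defined by $b=0$. As $\MM(T)$ is acyclic, the map from $R\Gamma(\MM(T),\V_T)$ to the stalk of $\V_T$ over $o$ is an isomorphism. By \eqref{fourier}, this is the map $\FT(K')\to\FT((f_o)_{x*}\F)$. Both complexes have closed stalk $\F_x$, so Step 2 follows from Facts \ref{f:fourier}(b).

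\medskip
\noindent\emph{Step 3.} Let $\mathcal{C}$ be the cone of $\pr^*K'\to K$. By Step 2 and base change, it vanishes on the slice $s=o$. By Facts \ref{f:local}(a), applied with $Z=x_T$, it is a local system on the connected open set $\tau\ne0$. This open set meets the slice, so $\mathcal C$ is supported on $0\times T_{(o)}$. Thus $\mathcal C$ is identified with its direct image on $T_{(o)}$. The direct images of $K$ and $\pr^*K'$ on $T_{(o)}$ are constant, because $\F_V$ and $\pr^*K'$ are ULA over $T$. So $\mathcal C$ is a local system on $T_{(o)}$ with zero closed stalk, and it vanishes.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{lemma}\label{l:conseq}
Let $(T,U,V,f)$ be a test family for which the conclusion of Proposition \ref{p:local} holds at every closed point of $T$. Then $\phi_f(\F)$ is a local system, and $\phi_{\pr\circ f}(\F_V)$ is a local system on $x_T$ with stalk $\phi_{f_s}(\F)_x$ at a closed point $s$. These stalks are all isomorphic in $D^b_c(\Lambda[G_\eta])$.
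\end{lemma}

\begin{proof}
Fix a closed point $o$, and let $\sigma$ be a geometric point of $T_{(o)}=0\times T_{(o)}$. Since $K=\pr^*K'$ is constant on $T_{(o)}$, we have $\Phi_{(x,o)\leftarrow\sigma}=0$. As $\F_V$ is constant along $x_T$, the triangle \eqref{triangle} shows that
\begin{equation}\label{cosp}
\Phi_{(x,o)\leftarrow\sigma'}\longrightarrow\Phi_{(x,\sigma)\leftarrow\sigma'}
\end{equation}
is an isomorphism for every $\sigma\leftarrow\sigma'$. Every point of $T$ specialises to a closed point, so all cospecialisation maps of $\phi_f(\F)$ in the first variable are isomorphisms. Those in the second variable are isomorphisms by \eqref{triangle}, whose third term is zero outside $T$. Being constructible, $\phi_f(\F)$ is therefore a local system (cf.\ \cite[2.8]{Tak} and \cite[Remark 4.6]{Zho}).

By \eqref{cosp}, the local direct image of $\F_V$ at $(x,\sigma)$ is the restriction of $\pr^*K'$. So on $x\times T_{(o)}$ the complex $\phi_{\pr\circ f}(\F_V)$ has the same stalks and cospecialisation maps as $\phi_{\pr}(\pr^*K')$. Since $\pr$ is smooth, these maps are isomorphisms. The stalk at $o$ is $\phi_{f_o}(\F)_x$, because $K'\cong(f_o)_{x*}\F$. Finally, cospecialisation maps are morphisms in $D^b_c(\Lambda[G_\eta])$, so each closed stalk is isomorphic to the stalk at a geometric generic point of $T$.
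\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)--(iii)]
For a constituent $\F_\alpha$, either $\nu\notin SS\F_\alpha$ and its sheaf $\V$ is zero, or $SS\F_\alpha=SS\F$ near $\nu$. In the second case a ttfun for $\F$ is one for $\F_\alpha$. By Proposition \ref{p:est}(i), Proposition \ref{p:local} applies at every closed point of a ttfam whose slices are congruent modulo $\m_x^N$. Lemma \ref{l:conseq} gives (i) and (ii).

For (iii), put $f_s=f+s(g-f)$. Then $df_s(x)=\xi$ for all $s$. Let $T\subseteq\A^1$ be the open set where $\Gamma_{df_s}$ is transverse to $SS\F$ at $\nu$. It contains $0$ and $1$. The characteristic locus $Z\subseteq U\times T$ is unramified over $T$ along $x_T$, so $x_T$ is open in $Z$. Removing $Z-x_T$, we obtain a ttfam, and Lemma \ref{l:conseq} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
Put $f_s=f+s(g-f)$ over $T=\A^1$. We claim that the characteristic locus $Z\subseteq U\times T$ is contained in $x_T$ near $x_T$.

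Let $C$ be a component of $SS\F$ through $df(x)$. Writing covectors as $df+a\cdot dy$ defines a map $a:C\to\A^n$. On strict localisations it is finite, of degree $(C\cdot\Gamma_{df})_x\le\mu$. So each $y_i$ satisfies a monic equation of degree at most $\mu$ whose other coefficients lie in the ideal $(a)$. Along any formal arc in $C$ centred at $df(x)$, we therefore have $\ord(a)\le\mu\ord(y)$, where $\ord$ of a tuple is the minimum over its entries.

An arc in $Z$ centred on $x_T$ and not contained in $x_T$ would give such an arc, with $0<\ord(y)<\infty$ and $a\cdot dy=s\,d(g-f)$. Then $\ord(a)\ge(N-1)\ord(y)$. This is impossible, since $N>\mu+1$. The claim follows.

After removing $Z-x_T$ we have a test family. By conservation of intersection numbers, $\mu(\F,f_s)=\mu$ for all $s$. We conclude by Proposition \ref{p:est}(ii), Proposition \ref{p:local} and Lemma \ref{l:conseq}.
\end{proof}

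\section{Examples}

In this section $\Lambda$ is again a field containing the $p$-th roots of unity, and $x,y$ denote coordinates. The first example proves Theorem \ref{main}(iv). For $m=p$ and $m=p-1$ it is due to Zhou \cite[Examples 2.7, 2.8]{Zho}.

\begin{example}\label{ex:sharp}
Let $m\ge3$ and $D=\{x=0\}\subset X=\A^2$. Let $\F$ be the extension by zero of $\LL(y/x^m)[2]$ from $X-D$, and let $\nu=(0,dy)$. We will use the Deligne--Laumon formula \cite[5.1]{Lau1}: for the functions below, the dimension of the vanishing cycles is the Swan conductor along $D$ on the generic fibre minus that on the special fibre.

We first check that $CC\F$ has multiplicity $m$ at $\nu$. If $p\mid m$, the ramification is non-degenerate along all of $D$, with slope $m$ and characteristic form proportional to $dy/x^m$. So $CC\F=T^*_XX+m\langle dy\rangle_D$ by \cite[7.14]{Sa3}.

If $p\nmid m$, the characteristic form is conormal to $D$ away from the origin, so $SS\F\subseteq T^*_XX\cup T^*_DX\cup T^*_0X$. The multiplicity of $T_0^*X$ is the total dimension of $\phi_y(\F)_0$, and the dimension of this space is $m$. To see that it is tame, extend $\F$ to $\mathbb{P}^1\times\A^1$ as a local system across $x=\infty$. The projection to the $y$-line is locally acyclic except at the origin. Over $y\ne0$, its direct image becomes constant after the substitution $y=z^m$, as one sees by rescaling $x$ by $z$. So $\phi_y(\F)_0$ is tame, and the multiplicity is $m$.

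In both cases $\nu$ is a smooth point of $SS\F$, and
\[
f_s=\frac{y}{1+x}+s\,x^{m-1},\qquad s\in\A^1,
\]
defines a ttfam at $\nu$. Its slices are congruent modulo $\m_0^{m-1}$. On the fibre $f_s=\tau$ we have
\[
y/x^m=\tau\,(x^{-m}+x^{1-m})-s\,x^{-1}-s .
\]
For $\tau\ne0$, the Swan conductor is $m$ if $p\nmid m$ and $m-1$ if $p\mid m$, whatever $s$ is. For $\tau=0$, it is $0$ if $s=0$ and $1$ otherwise. So the dimension of $\phi_{f_s}(\F)_0$ jumps at $s=0$, and the depth is at least $m$. By Theorem \ref{main}(i), the depth and $m(\F,\nu)$ both equal $m$.

For $n>2$, push $\F$ forward along $\A^2\hookrightarrow\A^n$ and use the same functions.
\end{example}

The second example shows that the factor $p/(p-1)$ in Theorem \ref{isolated} cannot be improved.

\begin{example}\label{ex:iso}
Let $\F=\Lambda[1]$ on $\A^1$. For $1\le\mu\le p-2$, the functions $x^{\mu+1}$ and $x^{p+1}$ are congruent modulo $\m_0^{\mu+1}$ and have vanishing cycles of different dimensions. So the bound $\mu+2$ is optimal in this range.

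Now let $e\ge2$ be prime to $p$. Define $f,g\in k\{x\}$, both with leading term $x^p$, by
\[
f^{-e}=z^p-z\quad(z=x^{-e}),\qquad g^{-e}+g^{-1}=z'^p-z'\quad(z'=x^{-e}+x^{-1}).
\]
Then $f$ and $g$ exhibit $k((x))$ as the Artin--Schreier extensions of $k((\tau))$ defined by $\tau^{-e}$ and by $\tau^{-e}+\tau^{-1}$. These extensions are distinct. The vanishing cycles are the regular representations of their Galois groups modulo the trivial one, so they are not isomorphic. Their total dimension is $\mu=(p-1)(e+1)$.

Since $f^{-1}-x^{-p}$ is regular, the difference $(g^{-e}+g^{-1})-(f^{-e}+f^{-1})$ has a simple pole. Hence $\ord_x(g-f)=p(e+1)-1$. So any valid bound for this $\mu$ satisfies
\[
N\ge p(e+1)=\frac{p\,\mu}{p-1},
\]
while Theorem \ref{isolated} allows $N=p(e+1)+2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS1} A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002), 879--920.

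\bibitem{AS2} A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields II}, Doc. Math., Extra Vol. Kato (2003), 5--72.

\bibitem{AS3} A.~Abbes and T.~Saito, \emph{Local Fourier transform and epsilon factors}, Compos. Math. 146 (2010), 1507--1551.

\bibitem{Bah} A.~Bah, \emph{Variation of the Swan conductor of an $\mathbb{F}_\ell$-sheaf on a rigid disc}, arXiv:2010.14843.

\bibitem{Bei} A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016), 1797--1819.

\bibitem{BGM} Y.~Boubakri, G.-M.~Greuel and T.~Markwig, \emph{Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. 25 (2012), 61--85.

\bibitem{Del} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, with an appendix by L.~Illusie, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{Hu} H.~Hu, \emph{Semi-continuity of conductors, and ramification bound of nearby cycles}, arXiv:2102.06105.

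\bibitem{Ill} L.~Illusie, \emph{Around the Thom--Sebastiani theorem}, with an appendix by W.~Zheng, Manuscripta Math. 152 (2017), 61--125.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Microlocal study of sheaves}, Ast\'erisque 128 (1985).

\bibitem{Ked} K.~Kedlaya, \emph{Swan conductors for $p$-adic differential modules, II: Global variation}, J. Inst. Math. Jussieu 10 (2011), 191--224.

\bibitem{Lau1} G.~Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P.~Deligne)}, Ast\'erisque 82--83 (1981), 173--219.

\bibitem{Lau2} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem{Ram} L.~Ramero, \emph{Local monodromy in non-archimedean analytic geometry}, Publ. Math. IH\'ES 102 (2005), 167--280.

\bibitem{Sa1} T.~Saito, \emph{Characteristic cycle and the Euler number of a constructible sheaf on a surface}, J. Math. Sci. Univ. Tokyo 22 (2015), 387--441.

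\bibitem{Sa2} T.~Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. 26 (2017), 399--473.

\bibitem{Sa3} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017), 597--695.

\bibitem{Tak} D.~Takeuchi, \emph{On continuity of local epsilon factors of $\ell$-adic sheaves}, arXiv:2003.06931.

\bibitem{Tou} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968), 177--240.

\bibitem{Zho} T.~Zhou, \emph{On the stability of vanishing cycles of \'etale sheaves in positive characteristic}, arXiv:2307.00416, version of February 2026.

\end{thebibliography}

\end{document}
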